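\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title[Difference equations for dual Nekrasov functions]{Linear difference equations for dual Nekrasov functions at $q_1^aq_2^b=1$ for coprime integers $a,b>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 39A13, 34M55, 14D21, 81T60}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
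\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\cZ$ be the dual partition function of five-dimensional pure $SU(N)$ gauge theory, that is, the Fourier series of its $K$-theoretic Nekrasov function. When $q_1q_2=1$, it is a tau function of the $q$-difference Toda chain, which for $N=2$ is a $q$-Painlev\'e III equation. We study $\cZ$ at $(q_1,q_2)=(p^b,p^{-a})$, where $0<p<1$ and $a,b$ are arbitrary coprime positive integers. We construct a two-component surface defect whose Fourier series solves a discrete Riemann--Hilbert problem that does not depend on $a$ and $b$. From this we deduce that $\cZ$ satisfies a linear $p^{ab}$-difference equation whose coefficients are rational in the Toda tau functions. For $N=2$ this holds for every $p$, and the order is at most $ab+6(a-1)(b-1)$. For $N>2$ we prove it for transcendental $p$.
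\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $K$-theoretic Nekrasov function of pure $SU(N)$ gauge theory is the generating series of equivariant Euler characteristics of the moduli spaces of framed rank-$N$ sheaves on the plane \cite{Ne1,NY2}. It depends on two torus weights $q_1,q_2$, on Coulomb parameters, and on an instanton counting variable $z$. For $N=2$ it is a $q$-deformed Virasoro conformal block, whose central charge is determined by the slope $\log q_1/\log q_2$. Summing it over a lattice of Coulomb parameters gives the dual partition function \cite{NO}.

Gamayun, Iorgov and Lisovyy discovered that Fourier series of this kind at central charge $1$ are Painlev\'e tau functions \cite{GIL}; proofs are in \cite{ILT,BS1}. Bershtein and Shchechkin asked what replaces this formula at other central charges \cite[Section 1]{BS3}. They singled out the values $1-6(a-1)^2/a$, where the Virasoro algebra has an extension with $SL(2,\CC)$ symmetry \cite{FGST}, because Feigin had argued that this symmetry underlies the relation to isomonodromic deformations \cite{Fe}. In the $q$-deformed setting, earlier work concerns the following parameters:
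\begin{enumerate}
\item For $q_1q_2=1$ and $N=2$, the dual partition function is a tau function of the $q$-Painlev\'e equation of type $A_7^{(1)\prime}$. This was conjectured in \cite{BS2} and proved in \cite{BS3,MN}; see \cite{JNS} for $q$-Painlev\'e VI. The corresponding $q$-difference Toda equations for general $N$ were proposed in \cite{BGM2}.

\item For $q_1^2q_2=1$ and $N=2$, which is central charge $-2$, the Nakajima--Yoshioka blowup equations were used in \cite{BS3} to relate the dual partition function to the same $q$-Painlev\'e equation. The argument is special to this slope, since it is the one produced by blowing up $q_1q_2=1$.

\item For generic $q_1,q_2$, the Fourier series is expected to solve a quantum $q$-Painlev\'e equation \cite{BGM1}; see \cite{BST} for the differential case. The variables in such equations do not commute, and the equations do not involve the classical transcendents.
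\end{enumerate}

In this work, we answer the $q$-deformed form of the question for pure gauge theory, at every negative rational slope and in every rank. Fix $0<p<1$ and coprime positive integers $a,b$, and take $(q_1,q_2)=(p^b,p^{-a})$. For $N=2$ this corresponds to central charge $1-6(a-b)^2/ab$. The dual partition functions $\cZ_k$, $k\in\ZZ$, are formal Laurent series in $z$ that depend on Coulomb parameters $u_1,\dots,u_N$ and Fourier variables $s_1,\dots,s_N$. We write $\cZ_k[F]$ for the series with a Wilson loop $F$ inserted, and $\sigma$ for the shift $z\mapsto pz$; precise definitions are in Section \ref{sec:nek}. Let $\tau_k$ be the series $\cZ_k$ for $a=b=1$, with the same $p$, $u$ and $s$, and let
\[
\FF=\CC(z,\ \sigma^j\tau_k\mid j,k\in\ZZ).
\]
The Toda equations show that $\FF$ is generated by $z$ and finitely many tau functions (Corollary \ref{cor:toda}). Our results are collected in the following theorem:

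\begin{thm}\label{thm:main}
Let $N\geq2$ and $k\in\ZZ$, and assume $p^{u_\alpha-u_\beta}\notin p^\ZZ$ for $\alpha\neq\beta$. Then:
\begin{enumerate}
\item There is an explicit pair $(\Psi^+,\Psi^-)$ of series in $z$, with coefficients holomorphic in $\xi\in\CC^\times$, such that $\cZ_k$ is the leading coefficient of $\Psi^+$ at $\xi=\infty$ and
\begin{equation}\label{eqn:RH}
\Psi^+(p^{u_\alpha+j})=s_\alpha z^j\,\Psi^-(p^{u_\alpha+j})\qquad(1\leq\alpha\leq N,\ j\in\ZZ).
\end{equation}

\item Suppose that $N=2$ or that $p$ is transcendental. The $\FF$-span $\cV_k$ of all the series $\cZ_k[F]$ has finite dimension, bounded in terms of $N,a,b$, and $\sigma^{ab}\cV_k=\cV_k$. In particular,
\[
\sum_{j=0}^{\dim\cV_k}f_j\,\sigma^{jab}\cZ_k=0
\]
for some $f_j\in\FF$, not all zero.

\item If $N=2$, then $\dim_\FF\cV_k\leq ab+6(a-1)(b-1)$.
\end{enumerate}
\end{thm}

For $N=2$ and $b=1$, which is the family singled out in \cite{BS3}, we thus get an equation of order at most $a$ over the $q$-Painlev\'e field.

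The conditions \eqref{eqn:RH} do not involve $a$ and $b$, and this is what links the different slopes. We construct their solutions in Section \ref{sec:defect}. Following the standard description of surface defects by Higgsing (see for example \cite{GK}), we add one more partition and confine it to a rectangle by means of two masses. We place the masses at distance $3ab-a-b$. This number is a non-negative integer combination of $a$ and $b$ in exactly two ways, so two rectangles are possible, and they give $\Psi^+$ and $\Psi^-$. The pair should be viewed as a $q$-analogue of the $SL(2,\CC)$-doublet of conformal weight $(3a-2)(3b-2)/4$ in logarithmic conformal field theory \cite{FGST,AM}, although our proofs use no vertex algebras.

The main step is Theorem \ref{thm:local}, which equates the two defects at resonant positions. For generic $q_1,q_2$, the poles of Nekrasov functions are simple and obey a residue formula of Zamolodchikov type \cite{SB}. At our parameters these poles collide, and individual terms have poles of higher order. We use Nekrasov's Dyson--Schwinger equations \cite{Ne2} to reduce the identity to four families of terms, which we then match by exchanging segments of two lattice paths.

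In Section \ref{sec:RH}, a Fourier transform as in \cite{ILT} turns this identity into \eqref{eqn:RH}, a discrete Riemann--Hilbert problem of the kind introduced in \cite{Bo}. We show that the solutions coming from $a=b=1$ span all others, and that their expansions are defined over $\FF$. In Section \ref{sec:lin}, we insert $N-1$ defects and compare the expansions at $\xi=\infty$ and $\xi=0$ to obtain the difference equation.

We do not determine the exact dimension of $\cV_k$, and we do not treat theories with matter. Transcendence of $p$ is used only in Lemma \ref{lem:kernel}.

\section{Preliminaries}

In this section we fix notation for partitions and Nekrasov functions, and we derive the form of the Dyson--Schwinger equations that we need. Throughout, $\NN=\ZZ_{\geq0}$, $h=ab$ and $\eps=b-a$. We write $|x|$ for the sum of the entries of a vector $x$, and $\be_i$ for the standard unit vectors.

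\subsection{Characters and paths}

A \textit{character} is a finite sum $A=\sum_{x\in\CC}A[x]\,t^x$ with integer coefficients. We set
\[
A^*=\sum_x A[x]t^{-x},\qquad \rk A=\sum_x A[x],\qquad \mom A=\sum_x xA[x],\qquad \ct A=A[0],
\]
\[
A(j)=\sum_x A[x]p^{jx},\qquad \br{A}=\prod_x(1-p^x)^{A[x]}.
\]
If $p^x\neq1$ for every non-zero exponent $x$ of $A$, then
\begin{equation}\label{eqn:reflect}
\br{A-A^*}=(-1)^{\rk A-\ct A}\,p^{\mom A}.
\end{equation}
Let $P=(1-t^b)(1-t^{-a})$, so that $P^*=t^{-\eps}P$. We also use fractions $A/P$. The involution $*$ acts on the fraction itself. Coefficients, the product $\br{A/P}$ and the sums $(A/P)(j)$, $j>0$, refer to its expansion in increasing powers of $t$; they converge since $p<1$.

The semigroup $\Gamma=\NN a+\NN b$ has $(a-1)(b-1)/2$ gaps, and an integer $n$ lies in $\Gamma$ if and only if $h-a-b-n\notin\Gamma$. Its generating series satisfies
\begin{equation}\label{eqn:H}
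H=\sum_{n\in\Gamma}t^n=\frac{1-t^h}{(1-t^a)(1-t^b)},\qquad \frac{1-t^h}{P}=-t^aH.
\end{equation}

Let $\lambda$ be a partition with a \textit{base point} $u\in\CC$. The box in row $i$ and column $j$ has \textit{content} $c=u+(j-1)b-(i-1)a$. Put
\[
K_\lambda=\sum_{c\in\lambda}t^c,\qquad E_\lambda=t^u-PK_\lambda,
\]
so that $\rk E_\lambda=1$ and $\mom E_\lambda=u$. The map $(i,j)\mapsto u+jb-ia$ takes the boundary of the Young diagram, extended along both axes, to an increasing doubly infinite path in $u+\ZZ$. Vertical edges become \textit{$a$-steps} and horizontal edges become \textit{$b$-steps}, of lengths $a$ and $b$; we distinguish them even when $a=b=1$. The path has only $a$-steps far to the left and only $b$-steps far to the right, and every such path comes from a unique partition and base point.

A vertex is a \textit{positive turn} if an $a$-step ends and a $b$-step starts there, and a \textit{negative turn} in the opposite case. Positive turns are the contents of addable boxes, and negative turns are the numbers $c+\eps$ with $c$ the content of a removable box. The coefficient $E_\lambda[x]$ is $1$ at positive turns, $-1$ at negative turns and $0$ elsewhere.

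\subsection{Nekrasov functions}\label{sec:nek}

Call $u\in\CC^N$ \textit{generic} if $p^{u_\alpha-u_\beta}\notin p^\ZZ$ for $\alpha\neq\beta$. For a tuple $\lambda=(\lambda_1,\dots,\lambda_N)$ of partitions with generic base points $u$ and $|\lambda|$ boxes in total, put $W=\sum_\alpha t^{u_\alpha}$, $K=\sum_\alpha K_{\lambda_\alpha}$, $E=W-PK$ and
\begin{equation}\label{eqn:T}
T=\frac{WW^*-EE^*}{P}=KW^*+t^{-\eps}K^*W-P^*KK^*.
\end{equation}
This is the tangent character at a fixed point of the moduli space. By the arm-and-leg formula \cite[Theorem 2.11]{NY1}, each of its exponents is either a non-zero integer or an element of $u_\alpha-u_\beta+\ZZ$ with $\alpha\neq\beta$. So $\br{T}\neq0$.

A \textit{Wilson loop} is an element $F$ of $\Lambda=\CC[w_j\mid j\in\ZZ\setminus\{0\}]$. Its value $F(E)$ is obtained by substituting $w_j=E(j)$. For $n\in\ZZ^N$ and a function $f$ of $u$, define
\[
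S_n=\prod_\alpha s_\alpha^{n_\alpha}z^{h\binom{n_\alpha}{2}},\qquad \cF_kf=\sum_{|n|=k}S_n\,f(u+hn).
\]

\begin{defi}
Let $C(u)=\br{(WW^*-N)/P}$ be the one-loop factor. The \textit{dual partition functions} are the elements
\[
\cZ_k[F]=\cF_k\bigg(C(u)\sum_\lambda z^{|\lambda|}\frac{F(E)}{\br{T}}\bigg),\qquad \cZ_k=\cZ_k[1],
\]
of the field $\LL=\CC(s_1,\dots,s_N)((z))$. The automorphism $\sigma$ of $\LL$ is given by $z\mapsto pz$ and $s_\alpha\mapsto p^{u_\alpha}s_\alpha$.
\end{defi}

If we replace $s_\alpha$ by $s_\alpha z^{u_\alpha}$, then $\sigma$ becomes the plain shift $z\mapsto pz$. The power of $z$ in $S_n$ then becomes the usual classical factor $z^{\sum_\alpha(u_\alpha+hn_\alpha)^2/2h}$, up to a factor that is constant in each $\cF_k$.

\subsection{Dyson--Schwinger equations}

In this subsection $N$ is arbitrary; later we also apply the results in larger ranks. Given a Laurent polynomial $\fm(X)$, consider
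\begin{equation}\label{eqn:D}
\cD[F]=\sum_\lambda z^{|\lambda|}\frac{F(E)}{\br{T}}\prod_{c\in\lambda}\fm(p^c).
\end{equation}
Put $Y_E(X)=\prod_x(1-p^x/X)^{E[x]}$ and $\widetilde Y_E(X)=\prod_x(1-X/p^x)^{E[x]}$. For a rational function $f$, let $\Res f$ be the sum of the residues of $f\,dX/X$ on $\CC^\times$. For $i\in\ZZ$ define
\[
\sA_i(E)=\Res X^iY_E(X),\qquad (\sB_iF)(E)=p^{i\eps}\Res\frac{X^i\fm(X)F(E-PX)}{\widetilde Y_E(X)},
\]
where $F(E-PX)$ is the value of $F$ at $w_j=E(j)-P(j)X^j$.

Now $\Res f$ is the constant term of $f$ at $\infty$ minus its constant term at $0$. So $\sA_i$ and $\sB_iF$ are elements of $\Lambda$, and they depend on the data only as polynomials in $p^{\pm|u|}$ and the coefficients of $\fm$. Explicitly,
\begin{equation}\label{eqn:A}
\sA_i(E)=(-1)^i\big(e_i(E)-p^{|u|}e_{N-i}(E^*)\big),
\end{equation}
where $e_i(E)$ is the elementary symmetric function with power sums $E(1),E(2),\dots$, and $e_i=0$ for $i<0$. The following identity is a form of the basic equation of \cite{Ne2}:

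\begin{lem}\label{lem:DS}
For all $i\in\ZZ$ and $F\in\Lambda$, we have $\cD[\sA_i\cdot F]+z\,\cD[\sB_iF]=0$.
\end{lem}
\begin{proof}
Suppose that $\lambda'$ is obtained from $\lambda$ by adding a box of content $c$. Then $E'=E-Pt^c$, and \eqref{eqn:T} gives $T'-T=t^cE^*+t^{-c-\eps}E'$. Since $E[c]=1$ and $E'[c+\eps]=-1$,
\[
\br{T'}/\br{T}=-\lim_{X\to p^c}\widetilde Y_E(X)\,Y_{E'}(p^\eps X).
\]
Thus $Y_{E'}(p^\eps X)/\br{T'}$ and $1/(\br{T}\widetilde Y_E(X))$ have simple poles at $p^c$ with opposite residues. All poles in $\CC^\times$ of the first function come from removable boxes, and all those of the second come from addable boxes. Multiply by $p^{i\eps}p^{ic}z^{|\lambda'|}F(E')\prod_{c'\in\lambda'}\fm(p^{c'})$ and sum over all pairs $(\lambda,\lambda')$.
\end{proof}

Call a character $E$ \textit{effective} if $Y_E$ has no pole in $\CC^\times$. When the base points become non-generic, effective terms control the whole sum:

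\begin{lem}\label{lem:propagate}
Consider finitely many sums \eqref{eqn:D} with the same $N$, $|u|$ and $\fm$. Assume that their base points and $\fm$ depend holomorphically on $\delta$ near $0$, and that the base points are generic for $\delta\neq0$. Let $\cD$ be a linear combination of these sums, with coefficients of the form $z^jf(\delta)$ for $j\in\ZZ$ and $f$ meromorphic. Let $\cD^{\mathrm{eff}}$ consist of the terms for which $E|_{\delta=0}$ is effective. If $\cD^{\mathrm{eff}}[F]=O(\delta^m)$ for all $F$, coefficientwise in $z$, then the same holds for $\cD$.
\end{lem}
\begin{proof}
Lemma \ref{lem:DS} holds for $\cD$, since $\sA_i$ and $\sB_i$ are the same for all the sums. Let $\cD_n$ be the coefficient of $z^n$, and suppose that $n$ is minimal such that $\cD_n$ is not $O(\delta^m)$. As $\cD_n$ is a finite sum, $\cD_n=\delta^l\phi+O(\delta^{l+1})$ for some $l<m$ and some non-zero functional $\phi$ on $\Lambda$. By Lemma \ref{lem:DS} and the minimality of $n$, $\phi$ vanishes on the ideal $I$ generated by the $\sA_i|_{\delta=0}$.

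Only non-effective terms contribute to $\phi$. Each of them defines a maximal ideal of $\Lambda$, by evaluation at $E|_{\delta=0}$, and $\phi$ vanishes on a power $I'$ of the product of these ideals. None of them contains $I$, because a pole of $Y_E$ in $\CC^\times$ forces $\sA_i(E)\neq0$ for some $i$. Hence $I+I'=\Lambda$ and $\phi=0$, a contradiction.
\end{proof}

\section{The doublet defect}\label{sec:defect}

In this section, we define the two types of defect and show that they agree, up to a shift of the Coulomb parameters, at all resonant positions.

\subsection{Definition and first properties}

To a position $v\in\CC$ we attach $\xi=p^v$, two masses and two base points:
\[
m_1=v-h+a,\qquad m_2=v+2h-b,\qquad v^+=v,\qquad v^-=v+h.
\]
A partition $\mu$ with base point $v^\pm$ has \textit{type $\pm$} if none of its boxes has content $m_1$ or $m_2$. Type $+$ means at most $b-1$ rows and $2a-1$ columns, and type $-$ means at most $2b-1$ rows and $a-1$ columns. Equivalently, the path of $\mu$ has only $a$-steps up to the vertex $m_1$ and only $b$-steps from the vertex $m_2$ on.

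Put $J_1=(1-t^{h-a})/P$ and $J_2=(1-t^{2h-a})/P$. Clearing denominators, one checks that
\begin{equation}\label{eqn:g}
g:=J_1+J_2^*=\frac{t^{a+b-2h}+t^h-t^a-t^b}{(1-t^a)(1-t^b)}=t^{a+b-2h}H+\sum_{i=1}^{b-1}\sum_{j=1}^{a-1}t^{ia-jb}.
\end{equation}
Thus $g$ is symmetric in $a$ and $b$, and its coefficients are
\begin{equation}\label{eqn:gn}
g[n]=\one(-n-h\notin\Gamma)+\one(n=ia-jb\text{ with }0<i<b,\ 0<j<a),
\end{equation}
where $\one$ denotes an indicator. For a character $A$, set
\[
G^+_v(A)=At^{-v}g,\qquad G^-_v(A)=A^*t^{v+h}g.
\]

We will need several defects at once. Take positions $v_1,\dots,v_r$ such that $(u,v_1,\dots,v_r)$ is generic, and types $\eta=(\eta_1,\dots,\eta_r)$. Let $\mu=(\mu_1,\dots,\mu_r)$ be partitions of these types. We use $\hat W,\hat K,\hat E,\hat T$ for the characters of the $(N+r)$-tuple $(\lambda,\mu)$, and keep $W,K,E,T$ for those of $\lambda$. Let $M_1$ and $M_2$ be the sums of $t^{m_1}$ and of $t^{m_2}$ over the $r$ defects. Define
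\begin{equation}\label{eqn:Omega}
\Omega(\lambda,\mu)=C(u)\prod_{i=1}^r\br{G^{\eta_i}_{v_i}(W)}\cdot\br{\hat KM_1^*+\hat K^*M_2-\hat T}
\end{equation}
and
\[
\psi^\eta(u;\xi_1,\dots,\xi_r)=\sum_{\lambda,\mu}\big(p^{-r(2h-a)}z\big)^{|\lambda|+|\mu|}\,\Omega(\lambda,\mu).
\]
Up to a scalar factor, $\psi^\eta$ is a sum $\cD[1]$ as in \eqref{eqn:D} in rank $N+r$. Its polynomial $\fm$ is the product of $p^{a-2h}(1-X/p^{m_1})(1-p^{m_2}/X)$ over the defects, which does not depend on $\eta$. The zeros of $\fm$ remove the $\mu_i$ that are not of type $\eta_i$.

\begin{lem}\label{lem:factor}
We have
\[
\psi^\eta=\sum_\mu z^{|\mu|}\omega_\mu\cdot C(u)\sum_\lambda\frac{z^{|\lambda|}}{\br{T}}\prod_{i=1}^r\big\langle G^{\eta_i}_{v_i}(E)-K_{\mu_i}E^*-t^{-\eps}K_{\mu_i}^*E\big\rangle.
\]
Here $\omega_\mu$ is independent of $u$, and is a non-zero constant times finitely many factors $(1-p^j\xi_i/\xi_{i'})^{\pm1}$ with $j\in\ZZ$ and $i\neq i'$. It equals $1$ when $|\mu|=0$.
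\end{lem}
\begin{proof}
The terms of $\hat KM_1^*+\hat K^*M_2-\hat T$ that involve only defects give $\omega_\mu$. Those that couple $u$ to $v=v_i$ add up to $-K_{\mu_i}E^*-t^{-\eps}K_{\mu_i}^*E$ plus
\[
(E-W)t^{-v}J_1+(E-W)^*t^vJ_2\qquad\text{or}\qquad(E-W)^*t^{v+h}J_1+(E-W)t^{-v-h}J_2,
\]
for type $+$ or $-$ respectively. In each case the summand containing $J_2$ is a character with $\rk=0$ and $\mom=(2h-a)|\lambda|$. By \eqref{eqn:reflect}, replacing it by its image under $*$ produces the factor $p^{(2h-a)|\lambda|}$. The sum then becomes $G^\pm_v(E-W)$.
\end{proof}

\subsection{Effective pairs}\label{sec:pairs}

In this subsection, $\lambda$ is a single partition with base point $u\in v+\ZZ$, and $\mu$ is a single partition of type $\pm$. We call $(\lambda,\mu)$ \textit{effective} if $E_\lambda+E_\mu$ has no negative coefficient. Its \textit{order} is
\[
o(\lambda,\mu)=\ct\big(G_v^\pm(E_\lambda)-K_\mu E_\lambda^*-t^{-\eps}K_\mu^*E_\lambda\big).
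\]
By Lemma \ref{lem:factor}, this is the order of vanishing of the corresponding term at the resonance.

\begin{defi}
A \textit{switch} of a pair of type $+$ is a point $x$ with $m_1\leq x<x+h\leq m_2$, such that $\lambda$ passes from $x$ to $x+h$ by $a$-steps only and $\mu$ does so by $b$-steps only. For type $-$, the roles of the two kinds of step are reversed.
\end{defi}

Exchanging the two segments at a switch of a pair of type $+$ adds $t^x-t^{x+h}$ to $E_\lambda$ and subtracts it from $E_\mu$. So the base points $(u,v)$ become $(u-h,v+h)$. This gives a bijection between pairs of type $+$ with a switch and pairs of type $-$ with a switch, and it preserves $E_\lambda+E_\mu$.

\begin{prop}\label{prop:pairs}
An effective pair has non-negative order. Its order is zero if and only if it has a switch, and then the switch is unique.
\end{prop}
\begin{proof}
The reflection $x\mapsto-x$ takes pairs of type $-$ for $(a,b)$ to pairs of type $+$ for $(b,a)$. It acts by $*$ on $E_\lambda$, $E_\mu$ and $K_\mu$, so it preserves effectivity, order and switches. Thus we may assume that the type is $+$.

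Write $E_\lambda+E_\mu=t^{y_1}+t^{y_2}$ with $y_1\leq y_2$. Dividing by $1-t^b$, we see that the $b$-steps of the two paths start at the points of $y_1+b\NN$ and $y_2+b\NN$. Similarly, the $a$-steps end at the points of $y_1-a\NN$ and $y_2-a\NN$. So a negative turn $x$ of either path satisfies
\[
y_1<x<y_2,\qquad x\equiv y_1\pmod b,\qquad x\equiv y_2\pmod a.
\]
Every turn strictly between $y_1$ and $y_2$ is cancelled by an opposite turn of the other path. Hence all these turns are congruent modulo $h$.

If $\mu$ had two negative turns, the run of $a$-steps after the first would have length at least $h$. Then $\mu$ would have at least $b$ rows, which is excluded. So $\mu$ is either empty or a rectangle with $i<b$ rows and $j<2a$ columns. The rectangle has turns $v-ia$, $v-ia+jb$ and $v+jb$, of which the last two are not congruent modulo $h$. Since negative turns of $\lambda$ must be positive turns of $\mu$ and conversely, only four cases remain:
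\begin{enumerate}
\item[(i)] Both partitions are empty.
\item[(ii)] $\mu$ is empty, and $\lambda$ has turns $v-jb,\ v,\ v+ia$ for some $i,j\geq1$.
\item[(iii)] $\mu$ is the rectangle, $\lambda$ is empty, and $u=v-ia+jb$.
\item[(iv)] $\mu$ is the rectangle with $j=a$, and $\lambda$ has turns $v-ia-j'b,\ v-ia,\ v-ia+h$ for some $j'\geq1$.
\end{enumerate}

The order is $\sum_xE_\lambda[x]\,c(x)$, where $c(x)=g[v-x]-K_\mu[x]-K_\mu[x-\eps]$. From \eqref{eqn:gn}, $g[n]=1$ for $n\in\Gamma$, while $g[n]=0$ exactly when $-n-h\in\Gamma$. Also
\[
g[-ia]=\one(i<b)\quad(i\geq1),\qquad g[ia-jb]=1+\one(j<a)\quad(0<i<b,\ 0<j<2a).
\]

In case (i), the order $g[v-u]$ vanishes exactly when $u-v-h\in\Gamma$. This means that $u-v-h=ia+jb$ for a unique pair with $i\geq0$ and $0\leq j<a$, which says precisely that $v+jb$ is a switch.

In case (ii), the order is $1-1+\one(i<b)$. A switch must have the form $v+j''b$ with $0\leq j''<a$, and must be congruent to $v$ modulo $a$. So $v$ is the only candidate, and it is a switch exactly when $i\geq b$.

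In cases (iii) and (iv), the rows of $\mu$ lie in distinct classes modulo $b$, all different from the class of $v-ia$. So for $x\equiv v-ia\pmod b$, we have $K_\mu[x]=0$ and $K_\mu[x-\eps]=\one(v-ia<x\leq v-ia+jb)$. In case (iii) the order is therefore $\one(j<a)$. The only candidate for a switch is $u-h$, and it is a switch exactly when $j\geq a$. In case (iv) the order is $1-1+0=0$, and $v-ia$ is the only switch.
\end{proof}

\subsection{The interpolation identity}

We return to $r$ defects. Let the last $r-1$ have type $+$, with $(u,v_2,\dots,v_r)$ fixed and generic. Write $v=v_1$ and $\xi=\xi_1$, and let $\psi^\pm(u;\xi)$ be the series whose first defect has type $\pm$. Put
\[
\nu=(a-1)(2b-1),\qquad \kappa(u)=(-1)^{(N-1)\nu}p^{\nu(|u|-(N+1)h/2)}.
\]

Fix $\alpha$ and $D\in\ZZ$, and let $v_0=u_\alpha+D$. Consider a term $\Omega^+$ of $\psi^+(u;\xi)$ in which $(\lambda_\alpha,\mu_1)$ is an effective pair with a switch at $v=v_0$, and all other partitions are empty. Exchanging segments gives a term $\Omega^-$ of $\psi^-(u-h\be_\alpha;\xi)$. Both are finite and non-zero at $v_0$ by Proposition \ref{prop:pairs}.

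\begin{lem}\label{lem:compare}
The term $\Omega^+$ has $D+h$ more boxes than $\Omega^-$, and at $v=v_0$,
\[
\Omega^+=p^{r(2h-a)(D+h)}\,\kappa(u)\,\xi^{-N\nu}\prod_{i=2}^r\chi(\xi/\xi_i)\cdot\Omega^-.
\]
Here $\chi$ is a non-zero rational function depending only on $p,a,b$, whose zeros and poles in $\CC^\times$ lie in $p^\ZZ$.
\end{lem}
\begin{proof}
We mark the data of the two terms by $\pm$. They have the same $\hat E$ at $v_0$, so \eqref{eqn:H} gives $\hat K^+-\hat K^-=(\hat W^+-\hat W^-)/P=t^aH(t^{u_\alpha-h}-t^{v_0})$. This has rank $D+h$.

Put $\cT(A)=(AA^*-AM_1^*-t^\eps M_2A^*)/P$. Then \eqref{eqn:Omega} says that $\Omega=\br{\cX}$ with
\[
\cX=(WW^*-N)/P+\sum_iG_{v_i}^{\eta_i}(W)+\cT(\hat E)-\cT(\hat W).
\]
First take $r=1$. Expanding $\cT(\hat W)$ and using $g=J_1+J_2^*$, we find
\[
\cX^\pm=\cT(\hat E^\pm)+Q^\pm-(Q^\pm)^*+(t^{h-a}+t^{2h-a}-N-1)/P,
\]
where $Q^+=W^+t^{-v}J_2^*$ and $Q^-=(W^-)^*t^{v+h}J_2^*$. Hence
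\begin{equation}\label{eqn:diff}
\cX^+-\cX^-=\cT(\hat E^+)-\cT(\hat E^-)+\rho-\rho^*,
\end{equation}
where
\[
\rho=Q^++(Q^-)^*=\sum_{\beta\neq\alpha}t^{u_\beta-v}\sum_{i=1}^{2b-1}\sum_{j=1}^{a-1}t^{jb-ia}-t^{u_\alpha-v}\sum_{i=1}^{2b-1}t^{-ia}.
\]
Thus $\rk\rho=(N-1)\nu-(2b-1)$. Since $\nu+2b-1=2h-a$, we have at $v=v_0$
\begin{equation}\label{eqn:mom}
\mom\rho=(2h-a)(D+h)+\nu\big(|u|-Nv-(N+1)h/2\big).
\end{equation}

Next we determine the sign that arises as $v\to v_0$. The factors of $\br{\cX}$ that vanish or blow up are powers of $1-p^{v-v_0}$ and $1-p^{v_0-v}$, with opposite exponents. So $\Omega|_{v_0}=(-1)^{\ct\cY}\br{\cX|_{v_0}}$, where $\cY$ is the part of $\cX$ proportional to $t^{v-u_\alpha}$, evaluated at $v_0$. Write $\lambda,\mu$ for $\lambda_\alpha,\mu_1$. The corresponding part of $\cT(\hat E)$ is $(E_\mu-t^{m_2+\eps})E_\lambda^*/P$. If $x$ is the switch, then \eqref{eqn:H} and \eqref{eqn:diff} give
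\[
\ct\cY^+-\ct\cY^-=-\ct\big(Ht^{x+a}(E_\lambda^+)^*\big)-\ct\big(Ht^{a-x-h}(E^-_\mu-t^{m_2+\eps})\big)-\ct\rho.
\]
The distance between any two vertices of a path lies in $\Gamma$. So the first constant term is the signed number of turns of $\lambda^+$ at or to the right of $x+a$. It equals $1$, since an $a$-step ends at $x+a$. In the second constant term, $t^{m_2+\eps}$ contributes nothing because $x+h\leq m_2$. What is left is the signed number of turns of $\mu^-$ at or to the left of $x+h-a$. It equals $0$, since an $a$-step starts there. Hence $\ct\cY^+-\ct\cY^-=-1-\ct\rho$, and \eqref{eqn:reflect} yields
\[
\Omega^+/\Omega^-=(-1)^{1+\rk\rho}p^{\mom\rho}.
\]
Together with \eqref{eqn:mom}, this proves the case $r=1$.

Each further defect adds to \eqref{eqn:diff} the terms
\[
\rho_i-\rho_i^*+t^{v-v_i}(t^h-1)J_1+t^{v_i-v}(t^{-h}-1)J_2,\qquad \rho_i=t^{u_\alpha-v_i}(1-t^{-h})J_2^*.
\]
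These are finite characters because $(1-t^b)J_1$ and $(1-t^b)J_2$ are, and $\rk\rho_i=-(2h-a)$. Substituting $u_\alpha=v-D$ and using \eqref{eqn:reflect}, we see that they contribute a factor $p^{(2h-a)(D+h)}\chi(\xi/\xi_i)$ with $\chi$ as stated.
\end{proof}

We can now pass from effective terms to the full series:

\begin{thm}\label{thm:local}
For every $\alpha$ and $D\in\ZZ$, the coefficients of $\psi^\pm(u;\xi)$ are holomorphic at $\xi=p^{u_\alpha+D}$. At this point,
\[
\psi^+(u;\xi)=\kappa(u)\,\xi^{-N\nu}\prod_{i=2}^r\chi(\xi/\xi_i)\cdot z^{D+h}\,\psi^-(u-h\be_\alpha;\xi).
\]
\end{thm}
\begin{proof}
Put $v=v_0+\delta$. Let $\cD^+[F]$ and $\cD^-[F]$ be the series $\psi^+(u;\xi)$ and $\psi^-(u-h\be_\alpha;\xi)$ with $F(\hat E)$ inserted. They have the same rank, the same sum of base points and the same $\fm$, so Lemma \ref{lem:propagate} applies to their linear combinations. By genericity, a term is effective at $\delta=0$ exactly when $(\lambda_\alpha,\mu_1)$ is an effective pair and all other partitions are empty.

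By Proposition \ref{prop:pairs}, such terms are regular at $\delta=0$. Lemma \ref{lem:propagate} with $m=0$ then shows that $\cD^+$ and $\cD^-$ are regular. Since $u$ is any generic vector, this proves the first assertion.

Now let $c$ be the value of $\kappa(u)\xi^{-N\nu}\prod_i\chi(\xi/\xi_i)$ at $\delta=0$, and consider $\cD^+-cz^{D+h}\cD^-$. Its effective terms of positive order vanish at $\delta=0$. Those of order zero cancel in pairs, by Proposition \ref{prop:pairs} and Lemma \ref{lem:compare}. Lemma \ref{lem:propagate} with $m=1$ finishes the proof.
\end{proof}

\section{The discrete Riemann--Hilbert problem}\label{sec:RH}

In this section, we construct solutions of \eqref{eqn:RH} for every $(a,b)$, and we use those with $a=b=1$ to describe all solutions.

\subsection{Solutions at every slope}

Let $\theta(X)=\prod_{j\geq0}(1-p^jX)(1-p^{j+1}/X)$, so that $\theta(p^jX)=(-X)^{-j}p^{-\binom j2}\theta(X)$. The function $\Theta(\xi)=\prod_\alpha\theta(p^{u_\alpha}/\xi)$ has simple zeros at the points $p^{u_\alpha+j}$ and no others.

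\begin{defi}
For $d\in\ZZ^4$, let $\cM(d)$ be the $\LL$-vector space of pairs $\Psi=(\Psi^+,\Psi^-)$ of Laurent series in $z$, with coefficients in $\mathcal{O}(\CC^\times)\otimes\CC(s)$, which satisfy \eqref{eqn:RH} and the following condition. The coefficients of
\[
\Psi^+\text{ at }\infty,\qquad \Psi^+/\Theta\text{ at }0,\qquad \Psi^-\text{ at }0,\qquad \Psi^-/\Theta\text{ at }\infty
\]
are meromorphic, with poles of order at most $d_1,d_2,d_3,d_4$ respectively.
\end{defi}

We write $L_1\Psi,\dots,L_4\Psi$ for the four expansions, which are Laurent series in $\xi^{-1}$ or $\xi$ over $\LL$. The $i$th \textit{leading coefficient} of $\Psi\in\cM(d)$ is the coefficient of the pole of order $d_i$ in $L_i\Psi$.

Each $L_i$ is injective. Indeed, if $L_i\Psi=0$, then one component of $\Psi$ is zero. By \eqref{eqn:RH}, the other has zeros accumulating at both $0$ and $\infty$. It is meromorphic at one of these points, so it is zero too.

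By \eqref{eqn:g}, the difference $g-1/(1-t)$ is a finite character of rank
\[
\ell=2h-a-b+\tfrac12(a-1)(b-1).
\]
The next proposition contains Theorem \ref{thm:main}(1):

\begin{prop}\label{prop:solution}
Take $r=1$, and let $\kappa_k$ be the common value of $\kappa(u+hn)$ for $|n|=k$. The pair
\[
\Psi_k=\big(\xi^{N\nu}\cF_k\psi^+,\ \kappa_k\cF_{k-1}\psi^-\big)
\]
lies in $\cM(d)$ for $d=\big(N\nu,\ N(\ell-\nu)-hk,\ 0,\ N(\ell+1-h)+h(k-1)\big)$. Its first leading coefficient is $\cZ_k$, and
\begin{equation}\label{eqn:degree}
|d|=N(4h-3a-3b+2)-h.
\end{equation}
\end{prop}
\begin{proof}
The coefficients are holomorphic on $\CC^\times$ by Theorem \ref{thm:local}. To get \eqref{eqn:RH}, apply that theorem to $u+hn$ with $D=j-hn_\alpha$, and note that $S_nz^{D+h}=s_\alpha z^jS_{n-\be_\alpha}$.

We check the pole orders termwise, using Lemma \ref{lem:factor}. Each box of $\mu$ contributes a rational function $1/(\widetilde Y_E(p^c)Y_E(p^{c+\eps}))$ of $\xi$, which vanishes at $0$ and $\infty$. The factor $\br{G^+_v(E)}$ is holomorphic at $\infty$ with value $1$, and the same holds for $\br{G_v^-(E)}$ at $0$. This gives $d_1$, $d_3$ and the first leading coefficient.

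For the other two, let $\lambda$ have base points $u+hn$, and put $\theta_E=\prod_x\theta(p^x/\xi)^{E[x]}$. Since $\sum_jE_{\lambda_\alpha}[u_\alpha+j]\binom j2=\binom{hn_\alpha}{2}+h|\lambda_\alpha|$, quasi-periodicity gives
\begin{equation}\label{eqn:theta}
S_nz^{|\lambda|}\,\theta_E=(-\xi)^{h|n|}p^{-|n|\binom h2}\,\Theta\cdot\sigma^{-h}\big(S_nz^{|\lambda|}\big).
\end{equation}
The characters $g-1/(1-t)$ and $t^hg-t/(1-t)$ have ranks $\ell$ and $\ell+1-h$. So \eqref{eqn:reflect} gives
\begin{equation}\label{eqn:Gflip}
\br{G_v^+(E)}=c\,\xi^{-N\ell}\theta_E\br{E^*t^vg^*},\qquad \br{G_v^-(E)}=c'\xi^{N(\ell+1-h)}\theta_E\br{Et^{-v-h}g^*},
\end{equation}
with non-zero constants $c,c'$ that depend on $(n,\lambda)$ only through $|n|$. The last factors in these formulas are holomorphic with value $1$ at $\xi=0$ and $\xi=\infty$, respectively. This gives $d_2$ and $d_4$.
\end{proof}

Any two solutions, including those of different slopes, satisfy a bilinear identity:

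\begin{lem}\label{lem:wronskian}
For $\Psi\in\cM(d)$ and $\Phi\in\cM(d')$, the Wronskian $(\Psi^+\Phi^--\Psi^-\Phi^+)/\Theta$ is a Laurent polynomial in $\xi$ over $\LL$. Its exponents $j$ satisfy
\[
-\max(d_2+d_3',\,d_3+d_2')\leq j\leq\max(d_1+d_4',\,d_4+d_1').
\]
\end{lem}
\begin{proof}
By \eqref{eqn:RH}, the numerator vanishes at the zeros of $\Theta$. So each coefficient of the quotient is holomorphic on $\CC^\times$, and it has poles of at most the stated orders at $0$ and $\infty$.
\end{proof}

\subsection{Structure of the solution spaces}

For $a=b=1$, we have $\nu=\ell=0$ and $\kappa_k=c=c'=1$, and $\mu$ is always empty. Denote the solution $\Psi_k$ in this case by $\Psi_k^\circ$. It lies in $\cM(0,-k,0,k-1)$, and by \eqref{eqn:theta} its four leading coefficients are
\begin{equation}\label{eqn:leading}
\tau_k,\qquad(-1)^k\sigma^{-1}\tau_k,\qquad\tau_{k-1},\qquad(-1)^{k-1}\sigma^{-1}\tau_{k-1}.
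\end{equation}
They are non-zero because the monomials in $s$ in a Fourier series are distinct. The three invertible operations
\begin{equation}\label{eqn:operations}
\Psi\mapsto\xi\Psi,\qquad \Psi\mapsto(\xi^{-1}\sigma\Psi^+,\sigma\Psi^-),\qquad \Psi\mapsto(\Psi^+(p\xi),z\Psi^-(p\xi))
\end{equation}
preserve \eqref{eqn:RH}. They add $(1,-1,-1,1)$, $(-1,1,0,0)$ and $(0,N,0,-N)$ to $d$, respectively. The first two of these vectors and $(0,-1,0,1)$ generate the lattice $\{|d|=0\}$. So for every $d$ with $|d|=-1$, we obtain from some $\Psi_k^\circ$ an element $\Phi_d\in\cM(d)$ whose four leading coefficients lie in $\FF^\times$.

\begin{thm}\label{thm:basis}
The space $\cM(d)$ has dimension $\max(|d|+2,0)$. It has a basis all of whose expansions $L_1,\dots,L_4$ have coefficients in $\FF$.
\end{thm}
\begin{proof}
Suppose that $|d|=-2$ and $0\neq\Psi\in\cM(d)$. Let $o_1$ and $o_4$ be the exact pole orders of $L_1\Psi$ and $L_4\Psi$. By Lemma \ref{lem:wronskian}, the Wronskians of $\Psi$ with $\Phi_{d+\be_1}$ and $\Phi_{d+\be_4}$ both vanish. Comparing orders at $\infty$, the first gives $o_1-o_4=d_1-d_4+1$ and the second gives $o_1-o_4=d_1-d_4-1$. This contradiction shows that $\cM(d)=0$ for $|d|\leq-2$.

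Since $\cM(d-\be_1)$ has codimension at most $1$ in $\cM(d)$, we get $\dim\cM(d)\leq|d|+2$ for $|d|\geq-1$. The elements $\Phi_{d-i\be_1-j\be_2}$ with $i,j\geq0$ and $i+j=|d|+1$ have distinct pole orders in $L_1$. So they form a basis.

It remains to show that $L_i\Phi_d$ has coefficients in $\FF$ when $|d|=-1$. Fix $i$, and rescale each $\Phi_d$ so that its $i$th leading coefficient is $1$. Let $c_j(d)$ be the coefficient $j$ places after the leading one. Take $j\geq1$, and assume by induction that $c_{j-1}(d)\in\FF$ for all $d$. If $|d'|=0$ and $i,l,l'$ are distinct, then
\[
\Phi_{d'-\be_l}-\Phi_{d'-\be_{l'}}=f\,\Phi_{d'-\be_i}
\]
for some $f\in\LL$, because the left side lies in the one-dimensional space $\cM(d'-\be_i)$. Comparing $l$th leading coefficients in $\cM(d')$ shows that $f\in\FF$. Therefore
\[
c_j(d'-\be_l)-c_j(d'-\be_{l'})=f\,c_{j-1}(d'-\be_i)\in\FF.
\]
So the class of $c_j(d)$ in $\LL/\FF$ depends only on $d_i$. Multiplication by $\xi$ changes $d_i$ by $\pm1$ and preserves $c_j$, so this class is independent of $d$. Finally, the third operation in \eqref{eqn:operations} takes $\Phi_d$ to a multiple of some $\Phi_{d''}$, and $c_j(d'')=p^{\pm j}c_j(d)$. Thus $(p^{\pm j}-1)c_j(d)\in\FF$, which completes the induction.
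\end{proof}

To identify the field $\FF$, we record the equations satisfied by the $\tau_k$. Up to normalization, they are the Toda equations of \cite{BGM2} at Chern--Simons level zero; for $N=2$ see \cite{BS3,MN}.

\begin{cor}\label{cor:toda}
For all $k\in\ZZ$,
\[
\sigma\tau_k\cdot\sigma^{-1}\tau_k=\tau_k^2-\tau_{k+1}\tau_{k-1},\qquad \tau_{k+N}=s_1\cdots s_Nz^k\tau_k.
\]
In particular, $\FF$ is generated by $z$ and the $\tau_k,\sigma\tau_k$ with $0\leq k\leq N$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:wronskian}, the Wronskian of $\Psi^\circ_{k+1}$ with $(\xi^{-1}\sigma\Psi_k^{\circ+},\sigma\Psi_k^{\circ-})$ is a multiple of $\xi^{k-1}$. Computing its coefficient at $\infty$ and at $0$ from \eqref{eqn:leading} gives the first equation. The second follows from the substitution $n\mapsto n+(1,\dots,1)$.
\end{proof}

\begin{rem}
For $N=2$, the corollary implies that $y=s_1s_2\tau_0^2/\tau_1^2$ solves the $q$-Painlev\'e equation $\sigma y\cdot\sigma^{-1}y=(y-z)^2/(y-1)^2$.
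\end{rem}

\section{Linear difference equations}\label{sec:lin}

We now prove parts (2) and (3) of Theorem \ref{thm:main}. Fix $(a,b)$ and $k$, and write $\cV=\cV_k$.

\subsection{Reduction of Wilson loops}

Grade $\Lambda$ by $\deg w_j=j$ and $\deg w_{-j}=Nj$ for $j>0$. Let $\cV^{(j)}$ be the $\FF$-span of the $\cZ_k[F]$ with $\deg F\leq j$, so that $\cV^{(-1)}=0$. Let $\Sym=\bigoplus_j\Sym_j$ be the ring of symmetric polynomials in $x_1,\dots,x_{N-1}$. Define a graded surjection $\pi:\Lambda\to\Sym$ by $w_j\mapsto\sum_ix_i^j$ and $w_{-j}\mapsto0$ for $j>0$.

\begin{lem}\label{lem:wilson}
If $F$ is homogeneous of degree $j$ and $\pi(F)=0$, then $\cZ_k[F]\in\cV^{(j-1)}$.
\end{lem}
\begin{proof}
The kernel of $\pi$ is generated by the $e_i(E)$ with $i\geq N$ and the $e_{N-i}(E^*)$ with $i<N$. By \eqref{eqn:A}, these are the top-degree parts of the $\sA_i$, up to non-zero constants. Their degrees are $i$ and $N(N-i)$, respectively.

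All summands of $\cF_k$ have the same sum of base points. So Lemma \ref{lem:DS} with $\fm=1$ gives $\cZ_k[\sA_i\cdot F']=-z\cZ_k[\sB_iF']$, and it suffices to show that $\deg\sB_iF'<\deg F'+\deg\sA_i$. The coefficient of $X^n$ in $F'(E-PX)$ has degree at most $\deg F'-\max(n,-Nn)$. In $1/\widetilde Y_E$, the coefficient of $X^{-N-l}$ at $\infty$ has degree $l$, and the coefficient of $X^l$ at $0$ has degree $Nl$. Hence $\deg\sB_iF'\leq\deg F'+\max(i-N,-Ni)$, which is enough.
\end{proof}

The next lemma will ensure that $N-1$ defects detect every element of $\Sym$.

\begin{lem}\label{lem:kernel}
Assume that $N=2$ or that $p$ is transcendental. Then the coefficients of the degree-$j$ monomials in $y_1,\dots,y_{N-1}$ in
\[
\Pi(x,y)=\prod_{i,i'=1}^{N-1}\prod_{n\in\ZZ}(1-p^nx_iy_{i'})^{g[n]}
\]
span $\Sym_j$.
\end{lem}
\begin{proof}
For $N=2$, the coefficient of $(-x_1y_1)^j$ is an elementary symmetric function of infinitely many positive numbers, by \eqref{eqn:gn}. So it is non-zero.

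In general, we must show that the bilinear form defined by $\Pi$ on the dual of $\Sym_j$ is non-degenerate. In terms of the power sums $\mathsf{p}_\varrho$, indexed by partitions $\varrho$ of $j$ with length $l(\varrho)$, this form is
\[
(\phi,\phi')=\sum_\varrho\frac{(-1)^{l(\varrho)}}{z_\varrho}\prod_ig(\varrho_i)\cdot\phi(\mathsf{p}_\varrho)\,\phi'(\mathsf{p}_\varrho),
\]
where $z_\varrho>0$ is the usual centralizer order and $g(m)=\sum_ng[n]p^{mn}$. In a rational basis its determinant lies in $\QQ(p)$, so it suffices to prove non-degeneracy for $p$ near $1$.

Let $l(\phi)$ be the largest length of a $\varrho$ with $\phi(\mathsf{p}_\varrho)\neq0$. Choose a rational basis adapted to the filtration by $l(\phi)$, and multiply each basis vector $\phi$ by $(1-p)^{l(\phi)/2}$. As $p\to1$, we have $(1-p)g(m)\to1/m$. So the Gram matrix tends to a block diagonal matrix whose block for the value $l$ has entries
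\[
(-1)^l\sum_{l(\varrho)=l}\frac{\phi(\mathsf{p}_\varrho)\,\phi'(\mathsf{p}_\varrho)}{z_\varrho\prod_i\varrho_i}.
\]
The vectors $(\phi(\mathsf{p}_\varrho))_{l(\varrho)=l}$ in a block are linearly independent, so each block is definite.
\end{proof}

\subsection{Proof of the main theorem}

Take $r=N-1$. Choose a finite product $\Delta_0(X)$ of factors $1-p^jX$, $j\in\ZZ$, with the following property. If $\Delta=\prod_{i\neq i'}\Delta_0(\xi_i/\xi_{i'})$, then $\Delta\omega_\mu$ and $\Delta\omega_\mu\prod_{i\geq2}\chi(\xi_1/\xi_i)$ are Laurent polynomials for all $\mu$ of all types. There are finitely many $\mu$, so this is possible with the degree of $\Delta_0$ depending only on $a$ and $b$. For $N=2$ we have $\Delta=1$. Define
\[
\Xi=\Delta\cdot(\xi_1\cdots\xi_r)^{N\nu}\,\cF_k\psi^{(+,\dots,+)}.
\]

\begin{prop}\label{prop:tensor}
There is a vector $d\in\ZZ^4$, with $m=|d|+2$ depending only on $N,a,b$, such that
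\[
\Xi=\sum_{i_1,\dots,i_r=1}^mc_{i_1\dots i_r}\,\Phi^+_{i_1}(\xi_1)\cdots\Phi^+_{i_r}(\xi_r),\qquad c_{i_1\dots i_r}\in\LL,
\]
where $\Phi_1,\dots,\Phi_m$ is the basis of $\cM(d)$ from Theorem \ref{thm:basis}. For $N=2$ we may take $m=ab+6(a-1)(b-1)$.
\end{prop}
\begin{proof}
Fix $\xi_2,\dots,\xi_r$ with $(u,v_2,\dots,v_r)$ generic, and pair $\Xi$ with
\[
\kappa_k\,\Delta\prod_{i\geq2}\xi_i^{N\nu}\chi(\xi_1/\xi_i)\cdot\cF_{k-1}\psi^{(-,+,\dots,+)}.
\]
By Theorem \ref{thm:local} and the choice of $\Delta$, both series have coefficients holomorphic in $\xi_1\in\CC^\times$. The proof of Proposition \ref{prop:solution} shows that the pair satisfies \eqref{eqn:RH}. It also gives the same bounds on pole orders, increased by the degrees of the Laurent polynomials above. So the pair lies in $\cM(d)$ for a fixed $d$ as stated. For $N=2$ the pair is $\Psi_k$, and \eqref{eqn:degree} gives $m=7ab-6a-6b+6$.

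The functions $\Phi_i^+$ are linearly independent over $\LL$. By continuity, they remain so on the complement of any countable set. Hence we can choose $m$ points, outside any given finite union of $p^\ZZ$-orbits, at which their matrix of values is invertible. Interpolation in $\xi_1$ then writes $\Xi$ in terms of the $\Phi_i^+(\xi_1)$ and the restrictions of $\Xi$ to these points. Since $\Xi$ is symmetric, we can repeat this in $\xi_2,\dots,\xi_r$, each time choosing points in new orbits. This proves the formula for generic $\xi_1,\dots,\xi_r$, and so for all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
Let $\cU$ be the $\FF$-span of the $c_{i_1\dots i_r}$, so that $\dim\cU\leq m^r$. The coefficient matrices of $L_1\Phi_1,\dots,L_1\Phi_m$ and of $L_2\Phi_1,\dots,L_2\Phi_m$ have entries in $\FF$. They have rank $m$, because $L_1$ and $L_2$ are injective. Therefore $\cU$ is spanned by the coefficients of each of the following expansions:
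\[
\Xi\ \text{ at }(\infty,\infty,\dots,\infty),\qquad\qquad \Xi/\Theta(\xi_1)\ \text{ at }(0,\infty,\dots,\infty).
\]

We use the first expansion to show that $\cU=\cV$. By \eqref{eqn:reflect}, the factor of the $i$th defect in Lemma \ref{lem:factor} is a constant times
\[
\xi_i^{-N|\mu_i|}\big\langle E\big(t^{-v_i}g-(1+t^{-\eps})K_{\mu_i}^*\big)\big\rangle.
\]
The constant depends on $(n,\lambda)$ only through $|n|=k$. The last factor is a power series in $\xi_i^{-1}$, whose $j$th coefficient is a Wilson loop of degree $j$ evaluated at $E$. So $\cU\subseteq\cV$.

Each $\Delta\omega_\mu$ is homogeneous of degree $0$. Thus, modulo $\cV^{(j-1)}$, only $|\mu|=0$ contributes to the part of $\Xi/(\xi_1\cdots\xi_r)^{N\nu}$ of total degree $-j$. This contribution is
\begin{equation}\label{eqn:top}
\Delta\cdot\sum_{j_1+\dots+j_r=j}\cZ_k[F_{j_1\dots j_r}]\,\xi_1^{-j_1}\cdots\xi_r^{-j_r},
\end{equation}
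where $F_{j_1\dots j_r}$ is homogeneous of degree $j$ and $\pi(F_{j_1\dots j_r})$ is the coefficient of $y_1^{j_1}\cdots y_r^{j_r}$ in $\Pi$. Assume by induction that $\cV^{(j-1)}\subseteq\cU$. Then \eqref{eqn:top} is zero in $(\cV/\cU)[\xi_1^{\pm1},\dots,\xi_r^{\pm1}]$. Multiplication by $\Delta$ is injective on this space, so every $\cZ_k[F_{j_1\dots j_r}]$ lies in $\cU$. Lemmas \ref{lem:kernel} and \ref{lem:wilson} now give $\cV^{(j)}\subseteq\cU$. Hence $\cV=\cU$ and $\dim\cV\leq m^{N-1}$. This proves finite-dimensionality, as well as part (3).

For the second expansion, apply \eqref{eqn:theta} and \eqref{eqn:Gflip} to the first defect, and use \eqref{eqn:reflect} to replace $t^{-\eps}K_{\mu_1}^*E$ by its image under $*$. After division by $\Theta(\xi_1)$, the monomial $S_nz^{|\lambda|}$ in each term has become $\sigma^{-h}(S_nz^{|\lambda|})$. The remaining factor of the first defect is a Laurent series in $\xi_1$ whose coefficients are Wilson loops evaluated at $E$. So all coefficients of the second expansion are $\CC[z]$-linear combinations of series $\sigma^{-h}\cZ_k[F]$, and
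\[
\cV=\cU\subseteq\sigma^{-h}\cV.
\]
Since $\sigma$ restricts to an automorphism of $\FF$, the spaces $\cV$ and $\sigma^{-h}\cV$ have the same finite dimension. So they are equal. In particular, the $\dim\cV+1$ series $\sigma^{jh}\cZ_k$, $0\leq j\leq\dim\cV$, lie in $\cV$ and are linearly dependent over $\FF$.
\end{proof}

\end{document}
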